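# A symmetry-protected two-loop deviation from tribimaximal mixing and a sum rule for $\theta_{13}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a renormalizable model in which a softly broken flavour symmetry makes the one-loop neutrino mass matrix tribimaximal, while a finite two-loop diagram adds to the $e\mu$ entry alone. At leading order in a small messenger mixing, this form holds to all loop orders. With CP imposed, three real parameters fix all nine neutrino observables. We solve this case exactly and show that it has one viable branch. From the two mass splittings and the solar angle, it predicts normal ordering, $\sin^2\theta_{13}=0.0217\pm0.0002$, $\sin^2\theta_{23}=0.5075$, $\delta=\pi$, $\sum|m_i|=62.2$ meV and $m_{\beta\beta}=3.6$ meV. It agrees with current data, including the JUNO solar angle that disfavours trimaximal models. Large Dirac phases are possible if CP is not imposed.

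## 1 Introduction

Five neutrino oscillation parameters are now measured to a few per cent or better. The two latest global fits prefer normal ordering at $3.9\sigma$ [1] and $3.8\sigma$ [2]. Table 1 shows their results, together with a point of the model built here.

| Parameter | Ref. [1], best fit ($1\sigma$) | Ref. [2], best fit ($1\sigma$) | This work, Eq. (18) |
|---|---|---|---|
| $\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ | 7.465 (7.386–7.538) | 7.42 (7.35–7.49) | 7.46 |
| $\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$ | 2.509 (2.496–2.523) | 2.506 (2.492–2.522) | 2.511 |
| $\sin^2\theta_{12}$ | 0.3047 (0.2993–0.3104) | 0.3033 (0.2977–0.3090) | 0.3044 |
| $\sin^2\theta_{13}/10^{-2}$ | 2.218 (2.162–2.273) | 2.212 (2.157–2.266) | 2.172 |
| $\sin^2\theta_{23}$ | 0.491 (0.470–0.538) | 0.546 (0.522–0.563) | 0.5075 |
| $\delta/\pi$ | 1.19 (1.05–1.34) | 1.08 (0.97–1.20) | 1 |

*Table 1. Oscillation parameters for normal ordering. The first three rows fix the model, and the last three are outputs.*

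The angles lie near the tribimaximal (TBM) values [3], which have $\theta_{13}=0$. Wegman [4] proposed to explain this by the loop expansion of the Weinberg operator: a one-loop diagram gives the exact texture, and a two-loop diagram perturbs it. His example shows that the data can be accommodated. However, no symmetry enforces the form of its Yukawa matrix. It also uses seven real parameters to reach $\sin^2\theta_{12}<1/3$, and no relation among observables is derived.

Other radiative approaches have different limitations.

* The finite corrections to TBM of Ref. [5] give $\sin^2\theta_{13}\lesssim10^{-6}$. Larger values were later obtained with a quasi-degenerate spectrum [6].
* Refs. [7] obtain $\theta_{13}$ and the solar splitting from a common perturbation, but take the leading mass matrix as given.
* Flavour-symmetric scoto-seesaw models [8, 9] are predictive, but they preserve one TBM column. This forces $\sin^2\theta_{12}\simeq0.341$ or $0.318$. These values lie $5.8\sigma$ and $2.3\sigma$ above the JUNO result $0.3036\pm0.0064$ [10].

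The same two solar angles occur, respectively, in the Harrison–Scott ansatz relating $\theta_{13}$ to the mass splittings [11] and in the Littlest Seesaw [12]. Three-parameter models with other solar sum rules exist [13]. They are tree-level modular seesaws with a massless neutrino, and they do not generate $\theta_{13}$ radiatively.

In this letter the proposal of Ref. [4] is made predictive. We derive

$$
M_\nu=\underbrace{\frac{m_2^0}{3}\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix}+\frac{m_3^0}{2}\begin{pmatrix}0&0&0\\0&1&-1\\0&-1&1\end{pmatrix}}_{\text{one loop}}+\underbrace{\epsilon\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}}_{\text{two loops}} \tag{1}
$$

from a renormalizable Lagrangian with one Higgs vacuum expectation value and no flavons. Higher loops change the three coefficients but not the form. For real coefficients, Eq. (1) implies an exact sum rule that predicts $\theta_{13}$ more precisely than it is measured. To our knowledge, the texture and its sum rule are new.

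The ingredients are known. We use the scotogenic loop [14] and the Zee–Babu loop [15], the latter with family-charged scalars as in Ref. [16]. We also use residual symmetries of $S_4$ [17], soft flavour breaking [18], and linear mixing of leptons with heavy partners [19]. The one-loop term has the form of constrained sequential dominance [20].

Section 2 presents and solves the model. Section 3 gives the general construction and proves its stability.

## 2 Example

### 2.1 Fields and symmetries

The fields are listed in Table 2. All fermions are left-handed. Each messenger doublet $D_a$, with $a=e,\mu,\tau,2,3$, has a partner $\bar D_a$ with conjugate quantum numbers.

| Field | $SU(2)_L$ | $Y$ | $U(1)_{e-\mu}$ | $U(1)_\tau$ | Odd under |
|---|---|---|---|---|---|
| $L=(L_e,L_\mu,L_\tau)$ | 2 | $-1/2$ | 0 | 0 | |
| $e^c,\mu^c,\tau^c$ | 1 | 1 | $-1,1,0$ | $0,0,-1$ | |
| $D_e,D_\mu,D_\tau$ | 2 | $-1/2$ | $1,-1,0$ | $0,0,1$ | |
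| $D_i\ (i=2,3)$ | 2 | $-1/2$ | 0 | 0 | $Z_2^{(i)}$ |
| $N_i\ (i=2,3)$ | 1 | 0 | 0 | 0 | $Z_2^{(i)},Z_2^{\rm dark}$ |
| $H$ | 2 | $1/2$ | 0 | 0 | |
| $\eta$ | 2 | $1/2$ | 0 | 0 | $Z_2^{\rm dark}$ |
| $h_e,h_\mu$ | 1 | 1 | $-1,1$ | $-1,-1$ | |
| $k$ | 1 | 2 | 0 | $-2$ | |

*Table 2. Field content, with $Q=T_3+Y$. The last four rows are scalars.*

Let $\mathcal A$ be the product of the two global $U(1)$ groups and the three parities. The flavour group is $G=S_4\times Z_3$. It acts only on $L$, and it is generated by

$$
R_S=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\quad
R_U=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\quad
R_T={\rm diag}(\omega,\omega^2,1),
$$

where $\omega=e^{2\pi i/3}$. The $Z_3$ factor multiplies $L$ by $\omega$.

The most general fermion masses and Yukawa couplings invariant under $G\times\mathcal A$ are

$$
\begin{aligned}
-\mathcal L={}&\sum_aM_a\bar D_aD_a+\sum_{\alpha=e,\mu,\tau}Y_\alpha H^\dagger D_\alpha e^c_\alpha
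+\sum_{i=2,3}\Big(Y_iD_i\eta N_i+Y_i'\bar D_i\eta^\dagger N_i+\tfrac12m_{N_i}N_iN_i\Big)\\
&+\sum_{\alpha=e,\mu}\big(f_\alpha D_\alpha D_\tau h_\alpha+f'_\alpha\bar D_\alpha\bar D_\tau h_\alpha^*\big)+\tfrac12g\,\tau^c\tau^ck^*+{\rm h.c.}
\end{aligned}\tag{2}
$$

The only phase-sensitive terms in the scalar potential are

$$
V\supset\tfrac12\lambda_5(H^\dagger\eta)^2+\kappa\,h_eh_\mu k^*+{\rm h.c.} \tag{3}
$$

Only $H$ acquires a vacuum expectation value, $v=174$ GeV. The dark parity is exact, so the lightest odd particle is stable.

The field $L$ does not appear in Eq. (2). It couples through the soft terms

$$
-\mathcal L_{\rm soft}=\sum_a\mu_a\,\bar D_a\,(n_a^TL)+{\rm h.c.} \tag{4}
$$

As usual in models with residual symmetries, we assume that two sectors preserve different subgroups.

* The terms $a=e,\mu,\tau$ preserve $R_T$, combined with the $U(1)_{e-\mu}$ rotation by $2\pi/3$.
* The terms $a=2,3$ preserve $R_S$ and $R_U$, each combined with $Z_2^{(3)}$.

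This fixes every unit vector $n_a$. The vectors $n_e,n_\mu,n_\tau$ are the coordinate axes, and

$$
n_2=(1,1,1)^T/\sqrt3,\qquad n_3=(0,1,-1)^T/\sqrt2 .
$$

We work at leading order in $\xi_a=\mu_a/M_a$ and in $v$ divided by the heavy masses. The light component of $D_a$ is then $-\xi_an_a^TL$. The charged-lepton mass matrix is diagonal, with $m_\alpha=|\xi_\alpha Y_\alpha|v$.

Except in Section 2.5, we impose CP on Eqs. (2)–(4), so all their parameters are real. We neglect the CKM phase, which can enter only through the Jarlskog invariant of the quark Yukawa matrices.

### 2.2 The two loops

The symmetry $\mathcal A$ allows the operator $(D_aH)(D_bH)$ only for $(a,b)=(2,2)$, $(3,3)$ and $(e,\mu)$. Hence

$$
M_\nu=m_2^0\,n_2n_2^T+m_3^0\,n_3n_3^T+\epsilon\,(n_en_\mu^T+n_\mu n_e^T),
$$

which is Eq. (1).

The dark parity forbids a tree-level seesaw. The first two coefficients come from the scotogenic loop [14]:

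$$
m_i^0=\xi_i^2Y_i^2\lambda_5v^2\int\!\frac{d^4p}{(2\pi)^4}\frac{m_{N_i}}{(p^2+m_{N_i}^2)(p^2+m_\eta^2)^2}. \tag{5}
$$

Momenta are Euclidean, and we absorb the overall signs of the diagrams into $\lambda_5$ and $\kappa$. The one-loop matrix is diagonalized by TBM mixing for all values of the parameters, with eigenvalues $(0,m_2^0,m_3^0)$.

**The entry $\epsilon$ starts at two loops.** If $\kappa$ or $g$ vanishes, or if $f_\alpha=f'_\alpha=0$ for either $\alpha$, Eqs. (2) and (3) gain a $U(1)$ symmetry that forbids $(D_eH)(D_\mu H)$. Next, assign charge $1$ to $D_e,D_\mu$, charge $-1$ to $\bar D_e,\bar D_\mu,e^c,\mu^c,\tau^c,h_e,h_\mu$, and charge $-2$ to $k$. Only $Y_\tau$ breaks this charge, and it does so by one unit. It must therefore appear at least twice.

Every contribution to $\epsilon$ thus has at least six trilinear vertices. A connected four-point graph with $\ell$ loops obeys $\sum_V(\deg V-2)=2\ell+2$, so $\ell\ge2$.

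At $\ell=2$ there are no further interaction vertices. The external leptons attach to $f_e$ and $f_\mu$, since $\bar D_a$ has no light component. The only possible graph is then the Zee–Babu one. Its two internal fermion lines each contain a $D_\tau$ propagator, a Higgs insertion and a $\tau^c$ propagator. Each line gives a factor $Y_\tau v/(p^2+M_\tau^2)$, so

$$
\epsilon=\xi_e\xi_\mu\,f_ef_\mu\,g\,\kappa\,Y_\tau^2v^2\,I, \tag{6}
$$

$$
I=\int\!\frac{d^4p\,d^4q}{(2\pi)^8}\frac{1}{(p^2+M_\tau^2)(p^2+m_{h_e}^2)(q^2+M_\tau^2)(q^2+m_{h_\mu}^2)\big((p-q)^2+m_k^2\big)} .
$$

The integrand is positive, and the integral and all its subintegrals converge by power counting. For a common heavy mass $M$, one Feynman parameter gives

$$
I=\frac{1}{(16\pi^2)^2M^2}\,\frac12\int_0^1\!dx\int_0^\infty\!\frac{u\,du}{(1+u)^2\,[1+x(1-x)u]}\simeq\frac{0.78}{(16\pi^2)^2M^2}. \tag{7}
$$

### 2.3 The exact sum rule

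Let $\nu_\pm=(\nu_\mu\pm\nu_\tau)/\sqrt2$ and $t=m_2^0/3$. In the basis $(\nu_e,\nu_+,\nu_-)$,

$$
M_\nu=\begin{pmatrix}t&u_+&u_-\\u_+&2t&0\\u_-&0&m_3^0\end{pmatrix},\qquad u_-=\frac{\epsilon}{\sqrt2},\quad u_+=u_-+\sqrt2\,t . \tag{8}
$$

Equation (1) is therefore equivalent to the three conditions

$$
M_{+-}=0,\qquad M_{++}=2M_{ee},\qquad M_{e+}-M_{e-}=\sqrt2M_{ee}. \tag{9}
$$

We now express them through observables. Let $m_i$ be the real, signed eigenvalues. Define

$$
s=\sin\theta_{13},\quad c=\cos\theta_{13},\quad b=2\cot2\theta_{12},
$$

$$
\bar m=c_{12}^2m_1+s_{12}^2m_2,\quad d=s_{12}c_{12}(m_2-m_1),\quad \Delta=m_3-\bar m,
$$

where $s_{12}=\sin\theta_{12}$ and $c_{12}=\cos\theta_{12}$.

In the mass basis, $\nu_e=(c\,c_{12},c\,s_{12},s)$. Complete it to an orthonormal frame with $p=(-s_{12},c_{12},0)$ and $q=(-s\,c_{12},-s\,s_{12},c)$. In this frame,

$$
\begin{aligned}
M_{ee}&=\bar m+s^2\Delta,&M_{pp}&=\bar m+bd,&M_{qq}&=\bar m+c^2\Delta,\\
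M_{ep}&=cd,&M_{eq}&=sc\Delta,&M_{pq}&=-sd .
\end{aligned}\tag{10}
$$

The vectors $\nu_\pm$ diagonalize the $(p,q)$ block. Since $sd\ne0$, there is a finite $y\neq0$ such that

$$
\nu_+=\pm\frac{p+yq}{\sqrt{1+y^2}},\qquad\nu_-=\pm\frac{q-yp}{\sqrt{1+y^2}} .
$$

The conditions (9) are homogeneous, so we may rescale $M_\nu$ by a real factor to set $d=c^2y$. Put $z=by-sy^2$.

The first condition reads $y(c^2\Delta-bd)=(1-y^2)sd$, which gives $\Delta=s+z$. It also implies $M_{++}=M_{pp}+yM_{pq}=\bar m+c^2z$. The second condition then gives

$$
\bar m=(1-3s^2)z-2s^3,\qquad t=(1-2s^2)z-s^3,\qquad m_3=(2-3s^2)z+s-2s^3 . \tag{11}
$$

From Eq. (10), $u_+=\pm cA/\sqrt{1+y^2}$ and $u_-=\pm cB/\sqrt{1+y^2}$, where

$$
A=y(1+sz),\qquad B=s^2+sby-y^2 .
$$

The third condition becomes

$$
T\equiv\frac{\sqrt{2(1+y^2)}}{c}\,t=\pm A\pm B, \tag{12}
$$

with independent signs.

Finally, let $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$. Since $m_1+m_2=2\bar m+bd$ and $c_{12}^2m_1^2+s_{12}^2m_2^2=\bar m^2+d^2$,

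$$
r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{ee}}=\frac{c^2\,yW}{s_{12}c_{12}\,E},\qquad W=2\bar m+bd,\quad E=m_3^2-\bar m^2-d^2 . \tag{13}
$$

Equations (11)–(13) describe all real solutions, without any expansion in $\theta_{13}$ or $\epsilon$. The Appendix proves that only one branch is compatible with the $3\sigma$ ranges of $\theta_{12}$, $\theta_{13}$ and $|r|$, allowing either ordering and any absolute mass scale. On this branch $y$ is the unique root in $(-0.02,0)$ of

$$
\boxed{\ \frac{\sqrt{2(1+y^2)}}{c}\Big[(1-2s^2)z-s^3\Big]+y(1+sz)+s^2+sby-y^2=0\ } \tag{14}
$$

Inserting this root into Eq. (13) gives the sum rule between $r$, $\theta_{12}$ and $\theta_{13}$. On this branch $E>0$, so the ordering is normal.

**The octant and the Dirac phase.** Equation (14) says that $|u_+-u_-|=|u_-|-|u_+|$, so $u_+u_->0$. The eigenvectors of Eq. (8) are proportional to

$$
\Big(1,\ \frac{u_+}{m_i-2t},\ \frac{u_-}{m_i-m_3^0}\Big). \tag{15}
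$$

In our normalization $m_2<m_1<m_3$. By interlacing, $m_2$ lies below both $2t$ and $m_3^0$, and $m_3$ lies above both. For $i=2,3$ the last two components of Eq. (15) therefore have the same sign, and so $|U_{\mu i}|>|U_{\tau i}|$.

For $i=3$ the ratio of these two components has modulus $|y|$. This gives

$$
\sin^2\theta_{23}=\frac12+\frac{|y|}{1+y^2}. \tag{16}
$$

For $i=2$ we use

$$
|U_{\mu2}|^2-|U_{\tau2}|^2=(c_{12}^2-s_{12}^2s^2)\cos2\theta_{23}-s\sin2\theta_{12}\sin2\theta_{23}\cos\delta .
$$

The left side is positive and $\cos2\theta_{23}<0$, so $\cos\delta<0$. Since $U$ is real, $\delta=\pi$.

### 2.4 Comparison with data

The first three rows of Table 1, from Ref. [1], give $b=0.84861$ and $r=0.03003\pm0.00035$. At $s^2=0.02174$ the root of Eq. (14) is $y=-0.007479$. There,

$$
A+B=-T=0.01328,\qquad W=-0.03091,\qquad E=0.016367,
$$

and Eq. (13) gives $r=0.03002$, as required.

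The uncertainty is dominated by that of $r$. Raising $s^2$ to $0.02180$ gives $r=0.03011$. Raising $s_{12}^2$ by a full standard deviation instead gives only $r=0.03009$. Linear propagation of the input errors, with correlations neglected, gives

$$
\begin{gathered}
\sin^2\theta_{13}=0.02174\pm0.00023,\qquad\sin^2\theta_{23}=0.5075\pm0.0002,\qquad\delta=\pi,\\
|m_1|=2.9\pm0.1\ {\rm meV},\qquad\sum|m_i|=62.2\pm0.2\ {\rm meV},\qquad m_{\beta\beta}=|t|=3.62\pm0.05\ {\rm meV}.
\end{gathered}\tag{17}
$$

The relative signs of $(m_1,m_2,m_3)$ are $(+,+,-)$, which fixes both Majorana phases. The predicted reactor angle is $0.8\sigma$ below the best fit of Ref. [1].

As a direct check, take

$$
m_2^0=10.86\ {\rm meV},\qquad m_3^0=-49.0\ {\rm meV},\qquad\epsilon=-11.31\ {\rm meV}. \tag{18}
$$

The eigenvalue equation of Eq. (8), in meV, is

$$
m-3.62=\frac{8.2825}{m-7.24}+\frac{63.958}{m+49}.
$$

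Its roots are $2.9300$, $9.1218$ and $-50.1917$. Equation (15) gives $|U_{e2}|^2=0.2978$ and $|U_{e3}|^2=0.02172$, and the last column of Table 1 follows.

In each global fit, five of the six parameters lie within $1\sigma$ and the sixth lies within $2\sigma$. The relevant $2\sigma$ ranges are $0.920<\delta/\pi<1.647$ in Ref. [1] and $0.454<\sin^2\theta_{23}<0.576$ in Ref. [2].

These values need only weak couplings. Set all heavy masses and $|\kappa|$ to 10 TeV, with $m_{N_3}=-m_{N_2}$. Set all $\xi_a=0.02$, so that $Y_\tau\simeq0.5$. Equations (5)–(7) become

$$
|m_i^0|\simeq3.8\ {\rm keV}\times Y_i^2|\lambda_5|,\qquad|\epsilon|\simeq9.9\ {\rm eV}\times|f_ef_\mu g| .
$$

Equation (18) then corresponds to $|\lambda_5|=0.02$, $Y_2\simeq0.012$, $Y_3\simeq0.025$ and $f_e=f_\mu=g\simeq0.1$. The expansion parameters are $\xi^2=4\times10^{-4}$ and $v^2/M^2=3\times10^{-4}$, well below the relative errors of the inputs.

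### 2.5 Large Dirac phases

Without CP, Eq. (1) still holds and has five physical real parameters. For example, take

$$
m_2^0=9.9\ {\rm meV},\qquad m_3^0=(44-22.4\,i)\ {\rm meV},\qquad\epsilon=(-4.1+9.9\,i)\ {\rm meV}.
$$

In the basis of Eq. (8), the upper triangle of $M_\nu^\dagger M_\nu$ is

$$
\begin{pmatrix}120.43&17.50-23.10\,i&-293.94-219.97\,i\\&95.69&43.88+32.67\,i\\&&2495.17\end{pmatrix}{\rm meV}^2 .
$$

Its eigenvalues are $42.52$, $117.06$ and $2551.7$ meV$^2$. The mixing parameters are

$$
\sin^2\theta_{12}=0.303,\quad\sin^2\theta_{13}=0.0222,\quad\sin^2\theta_{23}=0.518,\quad\cos\delta=-0.20 .
$$

Both splittings and all three angles are within $1\sigma$ of Ref. [1]. This point and its complex conjugate give $\delta\simeq\pm101^\circ$. Nearly maximal CP violation is thus available with two fewer parameters than in Ref. [4].

## 3 Method

The construction extends beyond this example. Consider any renormalizable theory with the following properties.

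1. Apart from gauge interactions, $L$ couples only through soft terms $\bar D_a\,x_a^TL$, where $x_a=\mu_an_a$.
2. The remaining Lagrangian has an Abelian symmetry $\mathcal A$ under which $H$ is neutral and the $D_a$ carry distinct characters $\chi_a$.

Then two statements hold to all orders in perturbation theory. The directions $n_a$ are not renormalized, and the Weinberg operator gives

$$
M_\nu=\sum_{\chi_a\chi_b=1}C_{ab}\,\xi_a\xi_b\,n_an_b^T+O(\xi^4). \tag{19}
$$

The coefficients $C_{ab}=C_{ba}$ are finite functions of the renormalized parameters and do not depend on the $n_a$.

To prove this, note that the theory has the symmetry $U(3)_L\times\mathcal A$ when all $x_a$ vanish. The symmetry is formally restored by treating $x_a$ as a spurion: an antitriplet of $U(3)_L$ with character $\chi_a$.

In a mass-independent scheme, counterterms are polynomials in the dimensionful parameters [21], and they respect this formal symmetry. Dimension-four counterterms cannot contain $x_a$. The coefficient of the counterterm for $\bar D_aL$ has dimension one and transforms like $x_a$. Since the characters are distinct, it must be a multiple of $x_a$. Thus $\mu_a$ runs, while $n_a$ does not.

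Next, integrate out the heavy fields. The matching coefficient of the Weinberg operator is a power series in the spurions. The overall phase of $L$ requires two more factors of $x$ than of $x^*$. At lowest order, $U(3)_L$ allows only $x_ax_b^T$, and $\mathcal A$ requires $\chi_a\chi_b=1$. The next terms contain four spurions. The operator has dimension five, so the full theory has no independent counterterm for it.

Below the heavy scale, the running is flavour-universal except for terms containing at least two charged-lepton Yukawa couplings. Each such coupling is $O(\xi)$, so these terms belong to the remainder. This proves Eq. (19).

For the model of Section 2, the same argument has three further consequences.

* The charged-lepton mass matrix remains diagonal at leading order in $\xi$, because only $x_\alpha$ can compensate the charge of $e^c_\alpha$.
* No additional soft term is needed for renormalization. The only candidate is $h_e^*h_\mu$, whose coefficient is proportional to $x_e^\dagger x_\mu=0$.
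* Every allowed four-spurion term contains one of the three pairs in Eq. (1), together with $x_a$ and $x_a^*$ for some $a$. The corrections to Eq. (1) therefore carry an extra factor $\xi_a^2$.

Any other exact texture $U_0$ can be protected in the same way. One gives each column of $U_0^*$ its own messenger, singlet fermion and parity. Each pair of messengers with conjugate complex characters then allows one perturbation $n_an_b^T+n_bn_a^T$. This realizes the second class of models listed in Ref. [4], in which the two diagrams share no internal fields, with the flavour structure of both diagrams fixed.

## 4 Conclusions

We have given a renormalizable model in which tribimaximal mixing arises at one loop and $\theta_{13}$ is a finite two-loop effect. The texture follows from symmetry, and its form survives all higher loops at leading order in the messenger mixing. With CP imposed, the seven parameters of Ref. [4] are reduced to three, and the other six neutrino observables are fixed. Unlike the trimaximal radiative models, this one fits the central JUNO value of $\theta_{12}$.

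The residual symmetries and charge assignments are assumptions, chosen with the data in view. The ratio $|\epsilon/m_3^0|\simeq0.23$ is fitted, since the two diagrams involve different couplings.

The three-parameter model can be tested in several ways. It would be excluded by inverted ordering, by leptonic CP violation, by a value of $\theta_{23}$ significantly different from $45.4^\circ$, or by a failure of the sum rule (13)–(14).

## Appendix: Uniqueness of the branch

Assume

$$
0.0204\le s^2\le0.0240,\qquad0.287\le s_{12}^2\le0.322,\qquad0.028\le|r|\le0.032 .
$$

These intervals contain the $3\sigma$ ranges of Ref. [1] for both orderings. They imply $0.1428\le s\le0.155$ and $0.76\le b\le0.942$. Since $\Delta m^2_{21}>0$, Eq. (13) requires

$$
0<0.0126\,|E|\le yW\le0.0154\,|E| . \tag{20}
$$

Put $\zeta=b-sy$. Then

$$
z=\zeta y,\qquad W=(2-6s^2)\zeta y+bc^2y-4s^3,\qquad|E|\le\max(m_3^2,\ \bar m^2+d^2).
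$$

The following six cases cover all $y\ne0$.

**(a) $\zeta\ge2$.** Here $|y|>6.8$. Then $|T|>1.34\,\zeta y^2$, while $|A|+|B|<(0.155\,\zeta+1.2)y^2$. Equation (12) fails.

**(b) $y\le-0.02$ and $\zeta<2$.** Here $yW\ge2.15y^2$, $|m_3|\le7.75|y|$ and $\bar m^2+d^2<7y^2$. Thus $yW>0.035|E|$, contradicting Eq. (20).

**(c) $0.04\le y\le b/s$.** The function $W/y$ is concave and exceeds $0.73$ at both ends. Also $|E|<34y^2$. Thus $yW>0.021|E|$, contradicting Eq. (20).

**(d) $y>b/s$.** Here $y>4.9$ and $\zeta<0$. The condition $W>0$ forces $|\zeta|<0.5$. Then $|T|<0.71y^2$, $|A|<0.21y^2$ and $|B|>0.97y^2$. Equation (12) fails.

In the last two cases $|y|<0.04$. There $T=\alpha z-\beta s^2$, with $1.36\le\alpha\le1.38$ and $0<\beta\le0.223$.

**(e) $0<y<0.04$.** Here

$$
0.753\le\zeta\le0.942,\qquad y\le A\le1.01y,\qquad s^2\le B\le s^2+sz .
$$

These bounds give $A-B<T<A+B$. Equation (12) therefore requires $T=B-A$, which implies

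$$
x\equiv y/s^2\le x_*\equiv\frac{1.223}{1+1.2\,\zeta}.
$$

In particular $y<0.0155$, and $W\le2.87z-0.57s^2$. The condition $W>0$ gives $|\bar m|\le y$. Together with $m_3\ge0.952s+1.92z$, this gives $E\ge0.906s^2+0.48z$. Hence

$$
\frac{yW}{E}\le s^2\,\frac{x\,(2.87\,\zeta x-0.57)}{0.906+0.48\,\zeta x}.
$$

Where it is positive, the right side increases with $x$. At $x=x_*$ we have $\zeta x_*^2\le1.223^2/4.8$, $x_*\ge0.574$ and $\zeta x_*\ge0.483$. Thus $yW/E<0.5s^2\le0.012$, contradicting Eq. (20).

**(f) $-0.02<y<0$.** Here $T<0$, $A<0$ and $B>0.017$. Moreover,

$$
0.99|y|\le|A|\le|y|,\qquad1.03|y|<|T|<1.31|y|+0.0054 .
$$

It follows that $|A|<|T|<|A|+B$. Equation (12) can therefore hold only as $T+A+B=0$, which is Eq. (14).

Each of $T$, $A$ and $B$ increases with $y$ on this interval. Their sum is negative at $y=-0.02$ and positive at $y=0$, so there is exactly one root. Finally, $m_3>0.09$, $|\bar m|<0.03$ and $-0.02<d<0$. Hence $E>0$ and $m_2<m_1<m_3$, as used in Section 2.3.
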